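\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\logit}{\operatorname{logit}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Peq}{P_{\rm eq}}
\newcommand{\vin}{v_{\rm in}}
\newcommand{\vout}{v_{\rm out}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tG}{\widetilde G}

\title{Exact realization of phase-covariant ensembles\\ by closed qubit networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which ensembles of $N$ phase-covariant channels are the single-spin dynamical maps of a closed, charge-conserving network of $N$ qubits in a given diagonal product state. Such an ensemble must conserve the total magnetization, and the total increase $\Sigma$ of the single-spin entropies cannot be negative. We prove a converse for channels that keep a fixed distance from the boundary of complete positivity. If the magnetization is conserved and $\Sigma$ exceeds a constant times $\ln\min\{N,1/p_*\}$, where $p_*$ is the smallest eigenvalue of any initial spin state, then one unitary on the same $N$ qubits generates all the channels exactly. No bath or ancilla is used, and the unitary can be produced by a driven XXZ ring. The threshold is independent of $N$ for uniformly mixed spins and is never more than logarithmic. A lower bound shows that its order cannot be improved. As a consequence, sampling map parameters from a distribution, followed by one shift and a linear-time test, gives ensembles that are certified to be partitions of a closed system.
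\end{abstract}

\section{Introduction}

A closed quantum system can be described by listing the open-system evolution of each of its parts. For a network of $N$ qubits this list has only $O(N)$ parameters, which makes it an attractive starting point for models of noise and thermalization. However, the entries are not independent, and a list written down by hand need not come from any closed system.

Prudhoe, Akhouri, Chin and Shandera \cite{PACS} proposed a procedure for generating such lists. They computed the single-spin maps of XXZ networks with up to six spins, and used the results to calibrate distributions from which ensembles of any size can be drawn. These ensembles are meant to approximate the parts of a large closed system, but it was not established that a closed system with those parts exists. In this work we give a necessary condition and a sufficient condition for its existence, for arbitrary inhomogeneous ensembles. Away from the boundary of complete positivity, the two differ only by a margin that is at most logarithmic in $N$, in a quantity that is generically extensive.

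Earlier work approaches the question from three directions. The first computes the ensemble for a given closed system. Beyond \cite{PACS}, this has been done numerically for circuits \cite{ASH}, and analytically for completely connected networks of any size with one excitation \cite{CS}. Symmetry constraints on an individual map were studied in \cite{Akhouri}. The second is the channel marginal problem \cite{HLA}, where the global evolution may be any channel, so that maps on disjoint spins are always compatible.

The third is thermodynamic. Many copies of states with equal energy and entropy are approximately interconvertible using a sublinear ancilla \cite{SOF}. Many copies of a time-covariant channel can be implemented approximately using a bath and a battery \cite{FBB,Faist}. Closest to our result is that of Wilming \cite{Wilming}: if $\rho'$ has larger entropy and no smaller rank than $\rho$, then for some $n$ a mixture of unitaries takes $\rho^{\otimes n}$ to a state whose one-body marginals are exactly $\rho'$. That result holds in any dimension, but it concerns identical states with a fixed entropy gap per copy, and imposes no conservation law. Here we prescribe entire channels, which may differ from spin to spin, and we obtain a single charge-conserving unitary with an entropy gap of optimal order.

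We use the setting of \cite{PACS}. The initial state is $\rho=\bigotimes_i\rho_i$, with $\rho_i={\rm diag}(1-p_i,p_i)$ and Bloch component $z_i=1-2p_i$. A unitary $U$ that commutes with $\sum_iZ_i$ generates the single-spin maps
\begin{equation}\label{eq:maps}
\Lambda_i[\varphi]=\tr_{j\neq i}\big[U(\varphi\otimes\rho_{\neq i})U^\dagger\big],\qquad \rho_{\ne i}=\bigotimes_{j\ne i}\rho_j .
\end{equation}
We call an ensemble $(\Lambda_1,\dots,\Lambda_N)$ \emph{realizable} if it has this form. Each map is then phase-covariant, so it acts as
\begin{equation}
\begin{split}
|0\rangle\langle0|&\mapsto(1-a_i)|0\rangle\langle0|+a_i|1\rangle\langle1|,\\
|1\rangle\langle1|&\mapsto b_i|0\rangle\langle0|+(1-b_i)|1\rangle\langle1|,\qquad
|1\rangle\langle0|\mapsto\mu_i|1\rangle\langle0| .
\end{split}
\end{equation}
The parameters of \cite{PACS} are $\lambda_3=1-a-b$, $\tau_3=b-a$ and $\lambda_1e^{i\theta}=\mu$. Complete positivity means $a,b\in[0,1]$ and $|\mu|^2\le(1-a)(1-b)$. We call an ensemble \emph{$\delta$-regular} if, for every $i$,
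\begin{equation}
a_i,b_i\in[\delta,1-\delta],\qquad |\mu_i|\le\sqrt{(1-a_i)(1-b_i)}-\delta .
\end{equation}

Spin $i$ ends with excitation probability $r_i=a_i+\lambda_{3,i}p_i$. With $S(s)=-s\ln s-(1-s)\ln(1-s)$ and $p_*=\min_i\min\{p_i,1-p_i\}$, define
\begin{equation}
\Sigma=\sum_{i=1}^N\big[S(r_i)-S(p_i)\big],\qquad B=\ln\min\{N,1/p_*\}.
\end{equation}
Pure spins are allowed, and give $B=\ln N$. Our main result is the following.

\medskip\noindent\textbf{Theorem.} \emph{For every $\delta>0$ there is a constant $K(\delta)$ with the following property. For any $N\geq2$ and any $p_1,\dots,p_N\in[0,1]$, every $\delta$-regular ensemble satisfying
\begin{equation}\label{eq:main}
\sum_ir_i=\sum_ip_i\qquad\text{and}\qquad\Sigma\ge K(\delta)\,B
\end{equation}
is realizable, by a unitary with determinant one in every charge sector. Conversely, every realizable ensemble has $\sum_ir_i=\sum_ip_i$ and $\Sigma\ge0$. For $\delta\le1/10$, the threshold $K(\delta)B$ cannot be replaced by any function that is $o(B)$ as $B\to\infty$.}
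\medskip

Section 2 derives the necessary conditions and the optimality of the threshold. Section 3 constructs a continuous family of unitaries that approximately realize the ensembles near a given target, and Section 4 shows that one member of the family realizes the target exactly. Section 5 applies the result to sampled ensembles and XXZ rings, and Section 6 concludes. Two technical estimates are proved in the appendices.

\section{Constraints on ensembles from closed networks}

For $x\in\{0,1\}^N$ we call $|x|=\sum_ix_i$ its charge. For $s\in[0,1]^N$, let $P_s$ be the product distribution with $P_s(x_i=1)=s_i$, and let $\E_s$ be its expectation. We identify $P_s$ with a diagonal density matrix, so that $\rho=P_p$. Relative entropy is denoted by $D$, and $\|\cdot\|_2$ is the Euclidean or Hilbert--Schmidt norm.

\subsection{Charge and entropy}

For a realizable ensemble, $U\rho U^\dagger$ has the same one-spin marginals as $P_r$. Conservation of charge gives $\sum_ir_i=\sum_ip_i$. Conservation of von Neumann entropy gives the standard identity
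\begin{equation}\label{eq:second}
\Sigma=D(U\rho U^\dagger\|P_r)\ge0 .
\end{equation}

\subsection{The entropy cost of coherence}

More entropy must be produced if many nearly pure spins become mixed while their maps retain coherence. Consider a realizable ensemble with a set $I$ of $n$ spins on which $p_i\le p_0\le1/2$, $r_i\ge\delta$ and $|\mu_i|\ge\mu_0>0$. We claim that
\begin{equation}\label{eq:lower}
\Sigma\ge\frac{\mu_0^2}{16}\,\ln\frac{\delta}{1/n+16p_0/\mu_0^2}-\ln2 .
\end{equation}

Put $k=1+16np_0/\mu_0^2$, and let $\Pi_i$ project onto the strings with $x_i=1$ and $\sum_{j\in I}x_j\le k$. Since $\sum_{i\in I}\Pi_i\le k$, some $i\in I$ has $\tr[P_rU\Pi_iU^\dagger]\le k/n$. Let $F=|1\rangle\langle0|$ act on this spin. By Eq.~(\ref{eq:maps}),
\[
\tr\big[(FU\rho^{1/2})^\dagger\,UF\rho^{1/2}\big]=(1-p_i)\mu_i .
\]
Markov's inequality for $\sum_{j\in I}x_j$ gives $\|(1-\Pi_i)F\rho^{1/2}\|_2\le\mu_0/4$. Splitting $F\rho^{1/2}$ with $\Pi_i$ and using Cauchy--Schwarz, we obtain $\|\Pi_iU^\dagger FU\rho^{1/2}\|_2\ge\mu_0/4$.

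The effect $F^\dagger U\Pi_iU^\dagger F$ therefore has probability at least $\mu_0^2/16$ in $U\rho U^\dagger$. In $P_r$ its probability is at most $k/(n\delta)$, because $FP_rF^\dagger\le P_r/\delta$. The relative entropy of two coins with biases $s,t$ is at least $s\ln(1/t)-\ln2$. Data processing applied to Eq.~(\ref{eq:second}) now proves Eq.~(\ref{eq:lower}).

For an example, take $N=4n$ and $0\le p_*\le1/4$. Let $n$ spins have $p_i=p_*$, another $n$ have $p_i=1-p_*$, and the rest have $p_i=1/2$. For $s\in[1/10,1/2]$, assign $r_i=s$ to half the spins and $r_i=1-s$ to the others, and set
\[
a_i=r_i,\qquad b_i=1-r_i,\qquad\mu_i=1/5 .
\]
This ensemble is $\frac1{10}$-regular and conserves charge. Its entropy production is $\Sigma=N[S(s)-\frac12S(p_*)-\frac12\ln2]$, which is negative at $s=1/10$ and exceeds $N/16$ at $s=1/2$. We may thus choose $s$ so that $\Sigma=B/800$. On the other hand, $1/n+400p_*\le404e^{-B}$, so Eq.~(\ref{eq:lower}) requires $\Sigma\ge B/400-1$. For $B>800$ the ensemble is not realizable. This proves the last statement of the theorem.

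\section{Closed networks from random Kraus operators}

Fix a $\delta$-regular target ensemble with $\sum_ir_i=\sum_ip_i$. We will condition the product channel $\bigotimes_i\Lambda_i$ on exact charge conservation and on nearly fixed entropy production, and then replace its Kraus operators by one random linear combination of them. When entropy increases, this combination is nearly an isometry. The last idea, which amounts to measuring the environment in a random basis, comes from environment-assisted communication \cite{SVW}. The conditioning removes the entropy fluctuations that would otherwise demand a margin of order $\sqrt N$.

Throughout, $C,c>0$ and the constants in $O(\cdot)$ depend only on $\delta$. Three small parameters $\eta,\epsilon,\gamma$ are fixed in that order, each depending only on $\delta$ and its predecessors. We write $o(1)$ for quantities that tend to zero as $\Sigma/B\to\infty$ with these parameters fixed, uniformly in all other data. It suffices to construct $U$ when $\Sigma/B$ is large enough, and we assume this without further comment. Since $B\ge\ln2$ and $\Sigma\le N$, both $\Sigma$ and $N$ are then large.

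\subsection{Blocks of nearly equal probability}

Every $r_i$ lies in $[\delta,1-\delta]$, and hence so does $\bar p=\frac1N\sum_ip_i$. Let $\Peq$ be the product distribution with all marginals equal to $\bar p$. It takes a constant value $\Peq(q)$ on the strings of charge $q$. With $\epsilon\le\min\{1/100,\delta/4\}$, set
\begin{equation}
\begin{gathered}
\vin=\sum_i(p_i-\bar p)^2,\qquad\vout=\sum_i(r_i-\bar p)^2,\\
L=\epsilon\Sigma,\qquad V=\max\{\vout,L\},\qquad\kappa=N^{-1/2}\min\{1,L/\sqrt V\}.
\end{gathered}
\end{equation}
Charge conservation gives $\Sigma=D(P_p\|\Peq)-D(P_r\|\Peq)$. The relative entropy of coins with biases $s$ and $\bar p$ lies between $2(s-\bar p)^2$ and $C(s-\bar p)^2$. Consequently
\begin{equation}\label{eq:V}
cV\le\vin\le CV/\epsilon,\qquad V\le N .
\end{equation}

To accommodate pure spins, let $\hat p_i$ be the point of $[1/N,1-1/N]$ nearest to $p_i$. Then $\hat p_i\in[e^{-B},1-e^{-B}]$ and $P_p\le(1-1/N)^{-N}P_{\hat p}\le4P_{\hat p}$. Define
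\[
f=\ln(P_{\hat p}/\Peq),\qquad g=\ln(P_r/\Peq),\qquad\bar f=\E_pf,\qquad\bar g=\E_rg .
\]
Both functions are affine in the string. Their coefficients are $\alpha_i=\logit\hat p_i-\logit\bar p$ and $\beta_i=\logit r_i-\logit\bar p$, where $\logit s=\ln\frac s{1-s}$. We have $|\alpha_i|\le CB$, $|\beta_i|\le C$, and
\begin{equation}\label{eq:moments}
\|\beta\|_2^2\le C\vout,\qquad\E_p(f-\bar f)^2\le C\vin,\qquad\Sigma-\ln4\le\bar f-\bar g\le\Sigma .
\end{equation}
The second bound follows from $s(1-s)(\logit s-\logit\bar p)^2\le C(s-\bar p)^2$ at $s=\hat p_i$. The third follows from $\bar f-\bar g=\Sigma-D(P_p\|P_{\hat p})$.

For an offset $t_0\in[-L/4,L/4]$, let $m(x)=\lfloor\frac12+(f(x)-\bar f-t_0)/L\rfloor$. Then
\begin{equation}\label{eq:m}
|f(x)-\bar f-m(x)L|\le3L/4,\qquad|m(x)|L\le4|f(x)-\bar f| .
\end{equation}
Call $x$ \emph{stable} if no single spin flip changes $m(x)$. A given $x$ is unstable for at most a fraction $CB/L$ of the offsets. We can therefore fix $t_0$ so that the unstable strings have $P_p$-probability $o(1)$.

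A \emph{block} $\cB$ is the set of strings with given values of $|x|$ and $m(x)$. The function
\[
R(x)=\frac{(|x|-N\bar p)^2}{N}+\frac{(m(x)L)^2}{V}
\]
is constant on blocks, and Eqs.~(\ref{eq:V})--(\ref{eq:m}) give
\begin{equation}\label{eq:R}
\E_pR\le C/\epsilon .
\end{equation}

For the output strings we use smooth windows. Let $h(t)=\cos\pi t$ for $|t|<1/2$ and $h(t)=0$ otherwise. For integer $q$, define
\[
M_s(q,t)=\E_s\Big[\mathbf 1_{|y|=q}\,h^2\Big(\frac{g(y)-t}{L}\Big)\Big],\qquad
\cE_s(q,t)=\frac{(q-\sum_is_i)^2}{N}+\frac{(t-\E_sg)^2}{V}.
\]
Appendix A proves the following local limit estimates.
\begin{enumerate}
\item[(i)] If all but at most one of the $s_i$ lie in $[\delta/2,1-\delta/2]$, then $M_s(q,t)\le C\kappa$. Moreover, $M_s(q,t)$ changes by $o(\kappa)$ when the exceptional entry is changed arbitrarily or $q$ is changed by one.
\item[(ii)] There are constants $c_1,C_1>0$ such that, if all $s_i\in[\delta/2,1-\delta/2]$ and $\cE_s(q,t)\le c_1V$, then $M_s(q,t)\ge c_1\kappa\,e^{-C_1\cE_s(q,t)}$.
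\item[(iii)] If all $s_i\in[s_0,1-s_0]$, then every block has $P_s(\cB)\le C\kappa/s_0$.
\end{enumerate}

\subsection{Reserved output states}

Put $c_0=\min\{c_1/3,1/(18C_1^2)\}$. Call a block, and its strings, \emph{good} if $R\le c_0V$, and \emph{bad} otherwise. We reserve one output string for each good input, to receive whatever amplitude the main construction fails to place. Specifically, we claim that there is an injection $J$ on the good strings with
\begin{equation}\label{eq:J}
|Jx|=|x|,\qquad\big|g(Jx)-\bar g-m(x)L+3C_1R(x)\big|\le L/2 .
\end{equation}

Consider a good block $(q,m)$ and put $t=\bar g+mL-3C_1R$. Then
\[
\cE_r(q,t)\le2R+18C_1^2R^2/V\le3R\le c_1V .
\]
By (ii), the outputs allowed by Eq.~(\ref{eq:J}) have total $P_r$-probability at least $c_1\kappa e^{-3C_1R}$. Each has probability at most $\Peq(q)e^{t+L}$, so there are at least $c_1\kappa e^{-\bar g-mL-L}/\Peq(q)$ of them.

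By (iii) applied to $P_{\hat p}$, and a geometric sum, the number of inputs with charge $q$ and index at least $m$ is at most $Ce^B\kappa e^{-\bar f-mL+L}/\Peq(q)$. The ratio of the two counts is at least $ce^{\Sigma-2L-B}>1$. Assigning outputs greedily, in order of decreasing $m$, therefore produces $J$.

Combining Eqs.~(\ref{eq:moments}), (\ref{eq:m}) and (\ref{eq:J}) gives
\begin{equation}\label{eq:Jratio}
\Big|\ln\frac{P_{\hat p}(x)}{P_r(Jx)}-\Sigma-3C_1R(x)\Big|\le2L,\qquad\text{so}\qquad P_r({\rm Im}\,J)\le e^{2L-\Sigma}.
\end{equation}

\subsection{A charge-conserving average map}

Given $p_i$, a channel is determined by the coordinates $(r_i,\lambda_{3,i},\mu_i)$. For $\xi=(u,u',u'')\in\mathbb R^N\times\mathbb R^N\times\mathbb C^N$, let $\Lambda^\xi$ be the ensemble with coordinates $(r+u,\lambda_3+u',\mu+u'')$. We let $\xi$ range over the compact, convex, symmetric set
\begin{equation}\label{eq:Omega}
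\Omega=\Big\{\xi:\ \|\xi\|_\infty\le\eta,\quad\sum_iu_i=0,\quad\|u\|_2\le\eta\sqrt\Sigma,\quad|\beta\cdot u|\le\eta\Sigma\Big\}.
\end{equation}
Here $\eta\le\min\{1/10,\sqrt\delta/4\}$ is small enough that every $\Lambda^\xi$ is $\delta/2$-regular. The blocks, $g$ and $J$ do not depend on $\xi$. We mostly suppress the $\xi$-dependence of the objects built from $\Lambda^\xi$, and all estimates are uniform on $\Omega$.

A channel with parameters $a,b,\mu$ has Kraus operators
\begin{equation}\label{eq:kraus}
\sqrt a\,|1\rangle\langle0|,\quad\sqrt b\,|0\rangle\langle1|,\quad
{\rm diag}\Big(\sqrt{1-a},\frac{\mu}{\sqrt{1-a}}\Big),\quad
{\rm diag}\Big(0,\sqrt{1-b-\tfrac{|\mu|^2}{1-a}}\Big).
\end{equation}
Let $K_1,\dots,K_{4^N}$ be the resulting Kraus operators of $\bigotimes_i\Lambda_i^\xi$. Its transition probabilities are $P_{s(x)}(y)$, where $s_i(x)=r_i+u_i+\lambda^\xi_{3,i}(x_i-p_i)$. Set $t(x)=\bar g+\beta\cdot u+m(x)L$ and
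\[
H(y,x)=\mathbf 1_{x\ {\rm good}}\,\mathbf 1_{|y|=|x|}\,h\Big(\frac{g(y)-t(x)}L\Big),\qquad
w(x)=\max\big\{\gamma\kappa,\ \E_{s(x)}H(y,x)^2\big\}.
\]
With independent circular complex Gaussians $\zeta_k$ of unit variance, define a random operator $G$ by
\begin{equation}\label{eq:G}
\langle y|G|x\rangle=\frac{H(y,x)}{\sqrt{w(x)}}\sum_k\zeta_k\langle y|K_k|x\rangle .
\end{equation}
It conserves charge, and it sends different blocks to disjoint sets of output strings. We write $\E$, without a subscript, for the average over $\zeta$. By phase covariance $\E\,G^\dagger G$ is diagonal, and by the definition of $w$ it is at most $1$.

We now show that the average map has nearly the right single-spin maps. For every one-qubit state $\varphi$,
\begin{equation}\label{eq:average}
\tr_{j\ne i}\E\big[G(\varphi\otimes\rho_{\ne i})G^\dagger\big]=\Lambda_i^\xi[\varphi]+O(\epsilon).
\end{equation}
Write $x^j$ for $x$ with its $i$th bit set to $j$. For the input $|j\rangle\langle j'|$, the $(l,l')$ entry of the left side is
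\begin{equation}\label{eq:ratio}
\langle l|\Lambda_i^\xi\big[|j\rangle\langle j'|\big]|l'\rangle\ \sum_xP_p(x)\,
\frac{\E_{s(x)}\big[H(y^l,x^j)H(y^{l'},x^{j'})\big]}{\sqrt{w(x^j)w(x^{j'})}} .
\end{equation}
The fraction always lies in $[0,2/\delta]$. This follows from Cauchy--Schwarz, since each one-spin transition has probability at least $\delta/2$.

To evaluate the fraction for typical $x$, note that
\[
|x|-\sum_ks_k(x)=\sum_k(1-\lambda^\xi_{3,k})(x_k-p_k),\qquad
t(x)-\E_{s(x)}g=m(x)L-\sum_k\beta_k\lambda^\xi_{3,k}(x_k-p_k).
\]
Hence $\cE_{s(x)}(|x|,t(x))$ has $P_p$-mean at most $C/\epsilon$. With probability $1-O(\epsilon)$, the string $x$ is stable and both this quantity and $R(x)$ are at most $\epsilon^{-2}$. For such $x$, both $x^0$ and $x^1$ are good and $t(x^0)=t(x^1)$. Choose $\gamma=\frac12c_1e^{-C_1/\epsilon^2}$. Then (ii) gives $M:=M_{s(x)}(|x|,t(x))\ge2\gamma\kappa$, and (i) gives
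\[
w(x^j)=M+o(\kappa),\qquad\E_{s(x)}H(y^l,x^j)^2=M+o(\kappa).
\]
The fraction is thus $1+o(1)$ for the population entries, which have $j=j'$ and $l=l'$.

The only other nonzero prefactors in Eq.~(\ref{eq:ratio}) belong to the coherences, which involve $H(y^0,x^0)H(y^1,x^1)$. These two factors have the same charge constraint, and their arguments of $h$ differ by $\beta_i/L$. Their product therefore differs from $H(y^0,x^0)^2$ by $O(1/L)$, and only where $H(y^0,x^0)\ne0$. That event has probability $O(\kappa)$, by (i) and
\begin{equation}\label{eq:cover}
\mathbf 1_{|t|\le1/2}\le2h^2(t-\tfrac14)+2h^2(t+\tfrac14).
\end{equation}
The fraction is again $1+o(1)$, which proves Eq.~(\ref{eq:average}).

\subsection{From the average map to a single unitary}

Let $\omega$ be the diagonal operator that equals $\omega_\cB=4\max_{x\in\cB}P_{\hat p}(x)$ on each block, and write $\|O\|_\omega=\|O\omega^{1/2}\|_2$. For every one-qubit state $\varphi$,
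\begin{equation}\label{eq:omega}
\rho\le\omega\le4e^LP_{\hat p},\qquad\varphi\otimes\rho_{\ne i}\le e^B\omega .
\end{equation}

We first bound the average output. Draw $x$ from $P_{\hat p}$ and then $y$ from $P_{s(x)}$. The law of $y$ is at most $CP_{r+u}$, because it is a product whose marginals are within $1/N$ of $r+u$. Given $y$, the law of $x$ is a product with marginals at least $\delta e^{-B}/2$ away from $0$ and $1$, so (iii) applies to it. Each $y$ is reached by $G$ from at most one block, and hence
\begin{equation}\label{eq:density}
\E\langle y|G\omega G^\dagger|y\rangle\le C\gamma^{-1}e^{L+B}P_{r+u}(y)\le e^{2L}P_{r+u}(y).
\end{equation}

Next we remove the reserved outputs and damp those that are too likely. Put $\tG=\psi G$, where $\psi$ is diagonal with entries
\[
\psi(y)=\mathbf 1_{y\notin{\rm Im}\,J}\,\min\big\{1,\ e^{\Sigma/4}P_r(y)/P_{r+u}(y)\big\}.
\]
On $\Omega$ we have $\sum_yP_{r+u}(y)^2/P_r(y)\le e^{2\|u\|_2^2/\delta}\le e^{\Sigma/8}$. Markov's inequality and Eqs.~(\ref{eq:Jratio}) and (\ref{eq:density}) then give
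\begin{equation}\label{eq:cut}
\E\|G-\tG\|_\omega^2\le e^{2L}P_{r+u}(\psi<1)\le e^{2L}\big(e^{-\Sigma/8}+e^{2L-3\Sigma/4}\big).
\end{equation}

Let $\tG_\cB$ be the restriction of $\tG$ to an input block. Let $A_\cB$ be obtained from it by lowering every singular value greater than $1$ to $1$, and put $A=\sum_\cB A_\cB$. The ranges of different blocks are orthogonal, so $A$ is a contraction and $A^\dagger A$ is block diagonal.

The matrix $\E\,\tG_\cB\tG_\cB^\dagger$ is diagonal. By Eq.~(\ref{eq:density}), its nonzero entries are at most
\[
\frac{\psi(y)e^{2L}P_{r+u}(y)}{\omega_\cB}\le e^{2L+\Sigma/4+g(y)-f(x)}\le e^{4L+\eta\Sigma-3\Sigma/4}\le e^{-\Sigma/2},\qquad x\in\cB .
\]
Because $\E\,\tG_\cB^\dagger\tG_\cB\le1$, taking diagonal entries in an eigenbasis of $\tG_\cB^\dagger\tG_\cB$ gives the first step in
\[
\E\|\tG_\cB-A_\cB\|_2^2\le\E\big\|\tG_\cB^\dagger\tG_\cB-\E\,\tG_\cB^\dagger\tG_\cB\big\|_2^2
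=\tr\big[(\E\,\tG_\cB\tG_\cB^\dagger)^2\big]\le e^{-\Sigma/2}|\cB| .
\]
The equality holds because the variables $\bar\zeta_k\zeta_l-\delta_{kl}$ are orthonormal. Summing with weights $\omega_\cB$, and using $\tr\omega\le4e^L$ and Eq.~(\ref{eq:cut}), we find
\begin{equation}\label{eq:GA}
\E\|G-A\|_\omega^2\le e^{-\Sigma/10}.
\end{equation}

It remains to fix the randomness. Consider the $36N$ quantities $Y_\xi=\tr[\Pi A\sigma A^\dagger]$, where $\sigma=\varphi\otimes\rho_{\ne i}$ and $\varphi,\Pi$ are eigenprojections of Pauli matrices on spin $i$. Appendix B shows that one value of $\zeta$ satisfies
\begin{equation}\label{eq:conc}
|Y_\xi-\E Y_\xi|\le2N^{-2}\qquad\text{for all }\xi\in\Omega\text{ and all }i,\varphi,\Pi .
\end{equation}
We fix this value. Eqs.~(\ref{eq:average}), (\ref{eq:omega}), (\ref{eq:GA}) and (\ref{eq:conc}) give
\begin{equation}\label{eq:Aclose}
\tr[\Pi A\sigma A^\dagger]=\tr\big[\Pi\Lambda_i^\xi[\varphi]\big]+O(\epsilon),\qquad\tr[A\sigma A^\dagger]=1-O(\epsilon).
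\end{equation}

On the span of the good strings, put $T=(1-A^\dagger A)^{1/2}$ and $J|x\rangle=|Jx\rangle$. The ranges of $A$ and $J$ are orthogonal, so the standard dilation $A+JT$ is an isometry. It conserves charge and depends continuously on $\xi$. In each charge sector, the orthogonal complements of its range form a vector bundle over $\Omega$, and this bundle is trivial because $\Omega$ is compact and contractible. Sending the bad strings to a continuous orthonormal frame extends the isometry to a continuous family of charge-conserving unitaries $U_\xi$. Treating good and bad inputs separately gives
\begin{equation}\label{eq:UA}
\|(U_\xi-A)\sigma^{1/2}\|_2^2\le2\big(1-\tr[A\sigma A^\dagger]\big)=O(\epsilon).
\end{equation}

Finally we normalize the determinants. In each sector, choose a string of smallest $P_{\hat p}$-probability, and divide that column of $U_\xi$ by the determinant of the sector. Sectors with $|q-N\bar p|\le\delta N/2$ contain at least $e^{cN}$ strings, and the others have total probability at most $e^{-cN}$. The chosen strings thus have total probability at most $e^{-cN}$. Since $\sigma\le4NP_{\hat p}$, this step changes $U_\xi\sigma^{1/2}$ by $o(1)$. It preserves continuity, and it does not change $U_\xi\rho U_\xi^\dagger$.

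\section{Exact ensembles from a fixed point}

Let $e(\xi)=(d,d',d'')$ be the coordinates of the ensemble generated by $U_\xi$, minus those of $\Lambda^\xi$. It is continuous in $\xi$. We will show that
\begin{equation}\label{eq:errors}
\|e(\xi)\|_\infty\le C\sqrt\epsilon,\qquad\sum_id_i=0,\qquad\|d\|_2\le C\sqrt{\epsilon\Sigma},\qquad|\beta\cdot d|\le C\epsilon\Sigma .
\end{equation}
These bounds complete the proof. Choose $\epsilon$ so that $C\sqrt\epsilon\le\eta$. Then $\xi\mapsto-e(\xi)$ maps $\Omega$ into itself, and Brouwer's theorem supplies a point with $\xi+e(\xi)=0$. For that point, $U_\xi$ generates exactly the target ensemble. The passage from approximation on a neighborhood to exactness parallels \cite{Wilming}, where mixtures of unitaries allow a convexity argument instead.

The first bound in Eq.~(\ref{eq:errors}) follows from Eqs.~(\ref{eq:Aclose}) and (\ref{eq:UA}), and the second is charge conservation. The last two keep the small errors on individual spins from adding up to more than the available entropy.

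\subsection{The total population error}

The diagonal of $U_\xi\rho U_\xi^\dagger$ is a sum $\nu_A+\nu_J+\nu_{\rm b}$. The first term is the diagonal of $A\rho A^\dagger$, the second is that of $JT\rho TJ^\dagger$, and the third comes from the bad inputs. There are no cross terms, since $\rho$ is diagonal and $A$ and $J$ reach disjoint sets of strings. Write $|\nu|$ for total mass. Eqs.~(\ref{eq:Aclose}) and (\ref{eq:R}) give
\begin{equation}\label{eq:mass}
|\nu_J|+|\nu_{\rm b}|\le C\epsilon,\qquad|\nu_{\rm b}|\le\frac C{\epsilon V}.
\end{equation}
With $\Delta_s(\nu)=\sum_y\nu(y)(y-s)$, we have
\begin{equation}\label{eq:d}
d=\Delta_{r+u}(\nu_A)+\Delta_r(\nu_J)+\Delta_r(\nu_{\rm b})-\big(|\nu_J|+|\nu_{\rm b}|\big)u .
\end{equation}
Relative entropy to a product measure is at least the sum of the one-spin relative entropies. Together with Pinsker's inequality, this gives, for $0<|\nu|\le1$,
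\begin{equation}\label{eq:pinsker}
\|\Delta_s(\nu)\|_2^2\le\frac{|\nu|^2}2D\Big(\frac\nu{|\nu|}\Big\|P_s\Big)\le\frac{|\nu|}2\Big(1+\sum_y\nu(y)\ln\frac{\nu(y)}{P_s(y)}\Big).
\end{equation}
We apply this to the three measures in turn.

First, $A\rho A^\dagger\le A\omega A^\dagger\le\tG\omega\tG^\dagger$, so Eq.~(\ref{eq:density}) gives $\E\nu_A\le e^{2L}P_{r+u}$. Hence $\|\Delta_{r+u}(\E\nu_A)\|_2^2\le2L$. For each $i$, the state $\rho$ is a mixture of two of the inputs $\sigma$. By Eq.~(\ref{eq:conc}), removing the expectation therefore changes each component by $O(N^{-2})$.

Second, $T$ commutes with $\omega$, so $T\rho T\le\omega$. By Eq.~(\ref{eq:Jratio}),
\[
\nu_J(Jx)\le4e^LP_{\hat p}(x)\le e^{2\Sigma+3C_1R(x)}P_r(Jx).
\]
Each block contributes mass at most $P_p(\cB)$ to $\nu_J$. It follows that $\sum\nu_J\ln(\nu_J/P_r)\le2\Sigma+3C_1\E_pR\le3\Sigma$, and so $\|\Delta_r(\nu_J)\|_2^2\le C\epsilon\Sigma$.

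Third, $U_\xi$ commutes with $\Peq$. Comparing diagonal entries with the Hilbert--Schmidt norm in each sector gives
\[
\sum_y\frac{\nu_{\rm b}(y)^2}{\Peq(y)}\le\tr[\rho^2\Peq^{-1}]\le e^{C\vin}.
\]
By Jensen's inequality, $D(\nu_{\rm b}/|\nu_{\rm b}|\,\|\,\Peq)\le C\vin+2\ln(1/|\nu_{\rm b}|)$. We use Eq.~(\ref{eq:pinsker}) with all $s_i=\bar p$ and then move the center to $r$. With Eqs.~(\ref{eq:V}) and (\ref{eq:mass}), this yields
\begin{equation}\label{eq:bad}
\|\Delta_r(\nu_{\rm b})\|_2^2\le C|\nu_{\rm b}|^2(\vin+\vout)+C|\nu_{\rm b}|\le\frac C{\epsilon^3V}=o(1).
\end{equation}

The last term of Eq.~(\ref{eq:d}) has norm at most $C\epsilon\sqrt\Sigma$. Adding the four contributions proves $\|d\|_2\le C\sqrt{\epsilon\Sigma}$.

\subsection{The error along the entropy gradient}

We have $\beta\cdot(y-r)=g(y)-\bar g$. An output $y$ reached by $A$ from a block of index $m$ therefore satisfies $\beta\cdot(y-r-u)=mL+O(L)$. By Eq.~(\ref{eq:J}), one reached by $J$ satisfies $\beta\cdot(y-r)=mL+O(L+R)$. Each good block contributes total mass exactly $P_p(\cB)$ to $\nu_A+\nu_J$. Thus
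\[
\beta\cdot\big[\Delta_{r+u}(\nu_A)+\Delta_r(\nu_J)\big]=\E_p\big[(f-\bar f)\mathbf 1_{\rm good}\big]+O(L+1/\epsilon),
\]
where we used Eqs.~(\ref{eq:m}) and (\ref{eq:R}). Since $f-\bar f$ has mean zero, the expectation on the right equals $-\E_p[(f-\bar f)\mathbf 1_{\rm bad}]$. By Cauchy--Schwarz its modulus is at most $(C\vin|\nu_{\rm b}|)^{1/2}\le C/\epsilon$.

For the remaining terms of Eq.~(\ref{eq:d}), we combine Eq.~(\ref{eq:bad}) with $\|\beta\|_2^2\le CV$ to get $|\beta\cdot\Delta_r(\nu_{\rm b})|\le C\epsilon^{-3/2}$. The term containing $u$ contributes at most $C\epsilon\eta\Sigma$. As $L=\epsilon\Sigma$ and $\Sigma$ is large, the total is at most $C\epsilon\Sigma$. This establishes Eq.~(\ref{eq:errors}) and proves the theorem.

\section{Closed-system dynamics from channel ensembles}

\subsection{Sampling realizable ensembles}

The theorem turns the sampling proposal of \cite{PACS} into a procedure with a guarantee. Draw one channel for each spin, independently, from distributions supported on $2\delta$-regular channels. The distributions may depend on the spin, and truncated Gaussians are one possible choice. Compute $\Delta=\frac1N\sum_i(r_i-p_i)$ and make the common shift
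\begin{equation}
\tau_{3,i}\to\tau_{3,i}+2\Delta ,
\end{equation}
which enforces charge conservation. Accept the ensemble if it is $\delta$-regular and $\Sigma\ge K(\delta)B$. This takes $O(N)$ operations, and every accepted ensemble is exactly realizable.

Suppose that $\Delta$ has mean zero and that $\Sigma/N$ has mean at least some fixed $\sigma_0>0$. Both are averages of independent bounded variables, and the shift changes $\Sigma/N$ by $O(|\Delta|)$ when $\Delta$ is small. By Hoeffding's inequality, the rejection probability is then exponentially small in $N$.

Conversely, suppose that the mean of $\Delta$ has modulus at least $\sigma_0$, or that the mean of $\Sigma/N$ is at most $-\sigma_0$. Then, except with exponentially small probability, the unshifted sample violates a condition of Section 2.1 by an extensive amount. By uniform continuity of $S$, its values $r_i$ stay a fixed average distance from those of every realizable ensemble. Apart from borderline cases, these two means therefore decide whether the distributions describe a large closed system.

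The two initial states used to illustrate the procedure in \cite{PACS} behave in opposite ways. For the N\'eel state, every $\delta$-regular ensemble has $\Sigma\ge NS(\delta)$. Once $N$ exceeds a bound depending only on $\delta$, such an ensemble is therefore realizable \emph{if and only if} it conserves charge. The same holds for any computational basis state. For a homogeneous state, $z_i=z$, strict concavity of $S$ and Section 2.1 force $r_i=p_i$ on every spin. Each map must then obey $\tau_{3,i}=(1-\lambda_{3,i})z$, so these two parameters cannot be sampled separately.

\subsection{Driven XXZ rings}

The unitaries in the theorem require only two-body couplings. Marvian \cite{Marvian} showed that every charge-conserving unitary with determinant one in each sector is, up to a global phase, a finite product of gates $e^{it(X_iX_j+Y_iY_j)}$ and $e^{itZ_i}$. An explicit synthesis is given in \cite{BM}. Nearest-neighbor isotropic exchange generates swaps, which can bring any pair of spins together. All of these gates are therefore produced by the ring Hamiltonian
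\begin{equation}
H_{\rm XXZ}(t)=\sum_ih_i(t)Z_i+\frac12\sum_i\Big[J_{\perp,i}(t)(X_iX_{i+1}+Y_iY_{i+1})+J_{\parallel,i}(t)Z_iZ_{i+1}\Big]
\end{equation}
with piecewise constant coefficients.

The sampling in \cite{PACS} is carried out at a sequence of times $0<t_1<\dots<t_n$. Suppose that the ensemble at each time is $\delta$-regular and satisfies Eq.~(\ref{eq:main}), and let $U_k$ realize it, with $U_0=1$. Each $U_kU_{k-1}^\dagger$ again has determinant one in every sector. A single driven ring, started in $\rho$, then reproduces all $N$ maps at all $n$ times. No compatibility condition between different times is needed, and $\Sigma(t_k)$ need not be monotone.

\section{Conclusions}

For phase-covariant channels away from the boundary of complete positivity, charge conservation and entropy increase are the only obstructions to forming a closed network, up to an entropy margin of order $\ln\min\{N,1/p_*\}$. A margin of this order is needed in general, because retaining coherence on many nearly pure spins while mixing them creates correlations. Above the margin the realization is exact and uses no additional degrees of freedom.

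Several questions remain. We have not computed a useful numerical value for $K(\delta)$. The theorem does not classify individual ensembles with $0\le\Sigma<K(\delta)B$, a range that includes homogeneous initial states, or those containing channels on the boundary. The drive we obtain may also need exponentially many segments. Any further constraint obeyed by regular ensembles above the margin, for example those of time-independent homogeneous XXZ networks, must come from the particular Hamiltonian or from limited time, since unitarity and charge conservation impose none.

\appendix
\section*{Appendix A}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Here we prove estimates (i)--(iii), using the classical Fourier method for local limit theorems \cite{Petrov}. Write $\chi=h^2$. Its Fourier transform obeys $|\hat\chi(\tau)|\le C(1+|\tau|)^{-3}$.

\subsection*{Upper bounds}

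At fixed charge we may subtract the mean from the coefficients of $f$ or $g$, at the price of shifting $t$. Let $k$ be the centered coefficient vector, put $v=\|k\|_2^2$, and let $b\in[1,L]$ be an upper bound for $\|k\|_\infty$. The logit has slope at least $4$. For $g$ we may therefore take $b=C$, and we have $16\vout\le v\le C\vout$. For $f$ we take $b=CB$, and $\sqrt v\ge4(\sqrt{\vin}-N^{-1/2})\ge c\sqrt V$. In both cases $N^{-1/2}\min\{1,L/\sqrt v\}\le C\kappa$, and for $g$ the reverse inequality holds up to a constant.

Fourier inversion gives
\begin{equation}\label{eq:fourier}
\E_s\Big[\mathbf 1_{|y|=q}\,\chi\Big(\frac{k\cdot y-t}L\Big)\Big]=\frac1{4\pi^2}\int_{-\pi}^\pi d\phi\int_{\mathbb R}d\tau\,L\hat\chi(L\tau)\,e^{-i(\phi q+\tau t)}\,\Phi(\phi,\tau),
\end{equation}
where $\Phi=\prod_j(1-s_j+s_je^{i\vartheta_j})$ and $\vartheta_j=\phi+\tau k_j$. If all but at most one of the $s_j$ lie in $[s_0,1-s_0]$, then
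\[
|\Phi|\le e^{1-s_0\mathcal D},\qquad\mathcal D(\phi,\tau)=\sum_j\sin^2(\vartheta_j/2).
\]
In the central region $|\tau|\le1/b$ we have $|\vartheta_j|\le\pi+1$, so $\mathcal D\ge c\sum_j\vartheta_j^2=c(N\phi^2+v\tau^2)$. This region contributes at most $C\kappa/s_0$.

Divide the remaining values of $\tau$ into strips of width $1/b$, and let $(\phi_0,\tau_0)$ minimize $\mathcal D$ on one strip. The function $\sqrt{\mathcal D}$ is even, subadditive, and periodic in $\phi$. Hence $\mathcal D(\phi,\tau)\ge\frac14\mathcal D(\phi-\phi_0,\tau-\tau_0)$ on the strip, and the central estimate gives
\[
\iint_{\rm strip}|\Phi|\le Cs_0^{-1}N^{-1/2}\min\{1/b,v^{-1/2}\}.
\]
On the $j$th strip, $L|\hat\chi(L\tau)|\le Cb^3/(j^3L^2)$. The strips together contribute at most $C(b/L)^2\kappa/s_0$. This proves the upper bound in (i). With Eq.~(\ref{eq:cover}), it also proves (iii).

From now on we consider $g$, with $s_0$ depending only on $\delta$. The strips then contribute $o(\kappa)$, and
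\begin{equation}\label{eq:small}
\iint_{\mathbb R^2}L|\hat\chi(L\tau)|\,(|\phi|+|\tau|)\,e^{-c(N\phi^2+v\tau^2)}\,d\phi\,d\tau\le C\big(N^{-1/2}+L^{-1}\big)\kappa=o(\kappa).
\end{equation}
Changing one $s_j$ alters one factor of $\Phi$ by $O(|\phi|+|\tau|)$. Changing $q$ by one shifts the centered value of $t$ by $O(1)$, and alters the exponential in Eq.~(\ref{eq:fourier}) by $O(|\phi|+|\tau|)$. Eq.~(\ref{eq:small}) thus proves the rest of (i).

\subsection*{The lower bound}

First let $s\in[\delta/4,1-\delta/4]^N$, $\sum_js_j=q$ and $|t-\E_sg|\le L/8$. In the central region, each centered factor $e^{-is_j\vartheta_j}(1-s_j+s_je^{i\vartheta_j})$ differs from $e^{-s_j(1-s_j)\vartheta_j^2/2}$ by $O(|\vartheta_j|^3)$. Both have modulus at most $e^{-c\vartheta_j^2}$. By telescoping, their products differ by at most $C(|\phi|+|\tau|)e^{-c(N\phi^2+v\tau^2)}$.

By Eq.~(\ref{eq:small}), passing to the Gaussian product costs $o(\kappa)$. So does extending its integral to $\mathbb R^2$, because $|\phi|+|\tau|\ge1/b$ outside the central region. Evaluating the integral gives
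\[
M_s(q,t)=\Big(2\pi\sum_js_j(1-s_j)\Big)^{-1/2}\,\E\,\chi\Big(\frac{W+\E_sg-t}L\Big)+o(\kappa),
\]
where the expectation is over a centered normal variable $W$ of variance at most $v/4$. The event $|W|\le L/8$ has probability at least $c\min\{1,L/\sqrt v\}$, and $\chi\ge1/2$ on it. Hence $M_s(q,t)\ge c\kappa$ in this case.

Now take $s,q,t$ as in (ii), and write $\cE=\cE_s(q,t)$. Add $(q-\sum_js_j)/N$ to every entry of $s$. This corrects the mean charge and, since $\|\beta\|_2^2\le CV$, leaves a discrepancy $t_1$ in the mean of $g$ with $|t_1|\le C\sqrt{V\cE}$. If $V=L$, then $|t_1|\le L/8$ for small $c_1$. Otherwise $v\ge16V$, and we also add $t_1k/v$, which removes the discrepancy. The resulting vector $s'$ satisfies
\[
\|s'-s\|_\infty\le C\sqrt{c_1}\le\delta/4,\qquad\|s'-s\|_2^2\le C\cE,\qquad M_{s'}(q,t)\ge c\kappa .
\]
We can write $P_{s'}^2/P_s=\mathcal Z P_{s''}$, where $\mathcal Z\le e^{C\cE}$ and $s''\in[c,1-c]^N$. Cauchy--Schwarz and the upper bound then give
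\[
c^2\kappa^2\le M_{s'}^2\le M_s\,\mathcal Z\,M_{s''}\le C\kappa\,e^{C\cE}M_s .
\]
After decreasing $c_1$ if necessary, this is (ii).

\section*{Appendix B}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

Here we prove Eq.~(\ref{eq:conc}). For one spin, consider the Gram matrix of the four operators in Eq.~(\ref{eq:kraus}), in the inner product weighted by ${\rm diag}(1-\hat p_i,\hat p_i)$. It is the direct sum of the numbers $(1-\hat p_i)a$ and $\hat p_ib$ and a positive $2\times2$ matrix of trace $1-(1-\hat p_i)a-\hat p_ib$. Its norm is therefore at most $1-\delta/2$. Taking tensor products gives
\[
\Big\|\sum_k\zeta_kK_k\,P_{\hat p}^{1/2}\Big\|_2^2\le(1-\delta/2)^N\|\zeta\|_2^2 .
\]
Passing to $\tG$ multiplies each matrix element by at most $(\gamma\kappa)^{-1/2}$.

The map $\tG_\cB\mapsto A_\cB$ is the nearest-point projection onto the convex set of contractions, so it does not increase Hilbert--Schmidt distances. By Eq.~(\ref{eq:omega}),
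\[
\big\|[A(\zeta)-A(\zeta')]\sigma^{1/2}\big\|_2^2\le\frac{4e^{B+L}}{\gamma\kappa}(1-\delta/2)^N\|\zeta-\zeta'\|_2^2\le e^{-cN}\|\zeta-\zeta'\|_2^2 .
\]
The last step uses $e^B\le N$, $\kappa\ge1/N$ and $L\le\delta N/4$. Since $Y_\xi=\|\Pi A\sigma^{1/2}\|_2^2\le1$, it too has an exponentially small Lipschitz constant in $\zeta$.

An $\ell$-Lipschitz function of independent standard Gaussians deviates from its mean by more than $t$ with probability at most $2e^{-t^2/(2\ell^2)}$ \cite{BLM}. Thus, for each fixed $\xi$,
\begin{equation}\label{eq:tail}
{\rm Prob}\big(|Y_\xi-\E Y_\xi|>N^{-2}\big)\le2\exp(-e^{cN}).
\end{equation}

To make this uniform in $\xi$, note that the matrix elements of $\tG$ are linear forms in $\zeta$. Their coefficients are $e^{CN}$-Lipschitz in $\xi$: the Kraus operators and $\ln P_{r+u}$ are smooth on $\delta/2$-regular ensembles, $h$ is Lipschitz, and $w\ge\gamma/N$. Consequently
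\[
|Y_\xi-Y_{\xi'}|\le e^{CN}\|\zeta\|_2\,\|\xi-\xi'\|_\infty .
\]
We have $\E\|\zeta\|_2^2=4^N$, so $\|\zeta\|_2\le2^{N+1}$ with probability at least $3/4$. Choose a net in $\Omega$ with mesh $e^{-C'N}$, where $C'$ is large enough that, on this event, $Y_\xi-\E Y_\xi$ varies by at most $N^{-2}$ between any point and its nearest net point. The net needs at most $e^{CN^2}$ points. A union bound using Eq.~(\ref{eq:tail}), over the net and the $36N$ choices of $i,\varphi,\Pi$, shows that Eq.~(\ref{eq:conc}) holds with positive probability.

\end{document}
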